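\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Ga{\Gamma}\def\ga{\gamma}\def\ep{\varepsilon}\def\ph{\varphi}
\def\V{\mathcal V}\def\W{\mathcal W}\def\Q{\mathcal Q}\def\B{\mathcal B}
\def\F{\mathbb F}\def\ov{\overline}
\def\Sym{\mathrm{Sym}}\def\Aut{\mathrm{Aut}}\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\GaL{\mathrm{\Gamma L}}
\def\PSL{\mathrm{PSL}}\def\PGL{\mathrm{PGL}}\def\PGaL{\mathrm{P\Gamma L}}
\def\PSU{\mathrm{PSU}}\def\PGU{\mathrm{PGU}}\def\PG{\mathrm{PG}}
\def\AGL{\mathrm{AGL}}\def\Sz{\mathrm{Sz}}\def\Ree{\mathrm{Ree}}
\DeclareMathOperator{\Tr}{Tr}

\title{The neighbour-transitive codes in Johnson graphs\\ with minimum distance at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
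\maketitle

\begin{abstract}
We determine all neighbour-transitive codes of minimum distance at least $3$
in Johnson graphs, with no hypothesis on the automorphism group, and give their
minimum distances. This extends the classification by Neunh\"offer and Praeger
for the sporadic $2$-transitive groups. It solves the problem of Liebler and
Praeger on symplectic groups, covers automorphisms that involve complementation,
and proves a conjecture of Bamberg, Devillers, Ioppolo and Praeger. It also
supplies examples missing from earlier lists for the affine and linear groups,
among them a Steiner system on $513$ points.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of constant weight codes whose
symmetries act transitively both on the codewords and on the words at distance
one from the code. Liebler and Praeger~\cite{LP} introduced these codes as a
local, group-theoretic counterpart of Delsarte's completely regular codes.
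We classify all those that can correct an error.

Let $\V$ be a set of $v$ \emph{points}. The vertices of the \emph{Johnson graph}
$J(v,k)$ are the $k$-subsets of $\V$, and the distance between $\ga$ and $\ga'$
is $k-|\ga\cap\ga'|$. For $2\le k\le v-2$ its automorphism group is $\Sym(\V)$,
unless $v=2k$, when it is $\Sym(\V)\times\langle\tau\rangle$ with
$\tau:\ga\mapsto\ov\ga:=\V\setminus\ga$. A \emph{code} is a set $\Ga$ of at
least two vertices. We write $\delta(\Ga)$ for its minimum distance and
$\Aut(\Ga)$ for its stabiliser in $\Aut(J(v,k))$. The code is
\emph{neighbour-transitive} if $\Aut(\Ga)$ is transitive on $\Ga$ and on the
set of vertices at distance $1$ from $\Ga$.

For $\delta(\Ga)\ge3$ and groups inside $\Sym(\V)$, the problem was reduced
in~\cite{LP} to groups that are $2$-transitive on $\V$. Neunh\"offer and
Praeger~\cite{NP} settled the sporadic $2$-transitive groups, and most infinite
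families were studied in~\cite{LP} and by Durante~\cite{Dur}. The actions of
$\Sp(2n,2)$ on quadratic forms were posed as \cite[Problems 1 and 2]{LP}.
Bamberg, Devillers, Ioppolo and Praeger~\cite{BDIP} solved these problems under
the assumption that a codeword stabiliser lies in a geometric maximal subgroup.
None of these classifications covers groups that are not contained in $\Sym(\V)$.

Our theorem has no such restrictions. The \emph{$s$-fold blow-up} of a code is
obtained by replacing each point with $s$ new points. This multiplies $v$, $k$
and $\delta$ by $s$.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlllp{4.6cm}}\hline
Line&$v$&$k$&$\delta$&Codewords\\\hline
1&$v\ge2$&$1\le k<v$&$1$&all $k$-subsets\\
2&\multicolumn{3}{l}{as in \cite[Table 1]{NP}}&the sporadic codes of \cite{NP}\\\hline
3&$2^{n-1}(2^n+\ep)$&$2^{n-2}(2^d+\eta)(2^{n-d}+\ep\eta)$&see \eqref{deltas}&forms of type $\eta$ on a nondegenerate $2d$-space\\
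4&$2^{n-1}(2^n+\ep)$&$2^{n-1}(2^{n-d}+\ep)$&see \eqref{deltas}&forms vanishing on a totally isotropic $d$-space\\
5&$136$&$10$&$6$&blocks of a $2$-$(136,10,64)$ design\\\hline
6&$q^a$&$q^{a-d}$, \ $d<a$&$k-k/q$&cosets of members of $\W$\\
7&$q^a$, \ $q=2,4$&$v(1-q^{-d/2})/2$&$v/8$, $3v/16$&$\B$: all forms with radical in $\W$\\
8&$2^a$&$(v-\sqrt v)/2$&$v/4$&$\B$: one nondegenerate form\\
9&$4^a$&$(v-\sqrt v)/2$&$k/2$&$\B$: the nonzero multiples of one nondegenerate form\\
10&$4^a$&$(v-\sqrt v)/2$&$3v/16$&$\B$: all forms of Pfaffian $1$\\
11&$2^4$&$6$&$3$, $2$&$\B$: an $A_7$-orbit of length $7$, $21$\\\hline
12&$\frac{q^a-1}{q-1}$&$\frac{q^d-1}{q-1}$, \ $2\le d<a$&$q^{d-1}$&$(d-1)$-spaces of $\PG(a-1,q)$\\
13&$21$&$6$&$4$, $3$, $3$&one, two, three $\PSL(3,4)$-orbits of hyperovals\\
14&$q_0^2+1$, \ $q_0\ge3$&$q_0+1$&$q_0-1$&all Baer sublines, or one $\PSL(2,q_0^2)$-orbit of them\\
15&$513$&$9$&$7$&sublines $\PG(1,8)$ of $\PG(1,512)$\\
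16&$q^3+1$, \ $q\ge3$&$q+1$&$q$&lines of the classical unital\\\hline
\end{tabular}
\caption{The basic codes. Notation is explained in Subsection~\ref{concepts}.}
\label{tbl}
\end{table}

\begin{theorem}\label{main}
A code $\Ga$ in a Johnson graph with $\delta(\Ga)\ge3$ is neighbour-transitive
if and only if, up to relabelling points and complementing all codewords, it is
the $s$-fold blow-up of a code in Table~\ref{tbl} for some $s\ge1$. In that case
$\Aut(\Ga)\cap\Sym(\V)$ is already transitive on the codewords and on their
neighbours.
\end{theorem}

Thus a code of minimum distance $\delta$ in the table contributes one example
for each $s\ge3/\delta$. The lines overlap for some small parameters. Below we
describe the codes, reduce the theorem to a statement about $2$-transitive
groups, and compare it with earlier work.

\subsection{Summary of the constructions}\label{concepts}

\emph{Lines 3--5.} Let $B$ be a symplectic form on $V=\F_2^{2n}$, with $n\ge3$,
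and let $\Q$ be the set of quadratic forms polarising to $B$. The points are the
forms in $\Q$ of type $\ep=\pm1$. In Line~3 we fix $1\le d\le n/2$ and
$\eta=\pm1$. Each nondegenerate $2d$-space $U$ gives the codeword
$\{\ph\in\V:\ph|_U\text{ has type }\eta\}$. In Line~4 we fix $1\le d\le n$ with
$(d,\ep)\ne(n,-1)$. Each totally isotropic $d$-space $U$ gives the codeword
$\{\ph\in\V:\ph|_U=0\}$. The respective minimum distances are
\begin{equation}\label{deltas}
\begin{cases}2^{2n-4}-2^{n-3}&\text{if }\ep=1,\ n=2d+1,\\ 2^{2n-4}&\text{otherwise,}\end{cases}
\qquad
\begin{cases}2^{2n-d-2}&\text{if }\ep=1,\ d<n,\\ k/2&\text{otherwise.}\end{cases}
\end{equation}
Line~5 consists of the $13056$ images under $\Sp(8,2)$ of the orbit of length
$10$ of a subgroup $S_{10}$.

\emph{Lines 6--11.} Here $\V=V=\F_q^a$, and $\W$ is one of the following
families of subspaces of codimension $d\ge1$:
\begin{enumerate}
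\item[(W1)] all subspaces of codimension $d$, where $d\le a$;
\item[(W2)] all $U^\perp$, where $U$ is a totally isotropic $d$-space for a
fixed symplectic form on $V$;
\item[(W3)] all $U^\perp$, where $U$ is a line of the split Cayley hexagon in
its symplectic embedding; here $q$ is even, $a=6$ and $d=2$.
\end{enumerate}
Let $q\in\{2,4\}$ and let $\Tr:\F_q\to\F_2$ be the trace. The \emph{polar form}
of a function $\ph:V\to\F_2$ of degree at most $2$ is
$\ph(x+y)+\ph(x)+\ph(y)+\ph(0)$. For a nonzero alternating $\F_q$-bilinear
form $b$, consider the functions with polar form $\Tr b$, and let $S(b)$ consist
of those of their supports that have size less than $v/2$. This is a single
orbit of the translation group. The codes in Lines 7--11 are
$\bigcup_{b\in\B}S(b)$ for the stated sets $\B$ of alternating forms.

In Line~7, $d$ is even and $q^d\ge16$. In Lines 8--10, $a\ge4$ is even. For
Line~11, recall that $\GL(4,2)\cong A_8$ acts on alternating forms as it does on
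even subsets of $\{1,\dots,8\}$ modulo complementation, the $28$ nondegenerate
forms corresponding to pairs. We take for $\B$ the $7$ pairs containing $8$, or
the other $21$ pairs.

\subsection{Strong incidence transitivity}

As in~\cite{LP}, a code is \emph{strongly incidence-transitive} if some
$G\le\Sym(\V)$ has it as an orbit $\ga^G$ and $G_\ga$ is transitive on
$\ga\times\ov\ga$. We allow the complete codes of Line~1. To accommodate $\tau$
we work with a weaker condition. Call a set of points \emph{mixed} if it meets
both $\ga$ and $\ov\ga$. The following is proved in Section~\ref{proof}.

\begin{proposition}\label{prop}
Let $G$ be $2$-transitive on $\V$, and let $\ga$ be a $k$-subset with $0<k<v$.
Suppose that the stabiliser in $G$ of the partition $\{\ga,\ov\ga\}$ is
transitive on the unordered mixed pairs. Then $\ga^G$ or $\ov\ga^{\,G}$ is in
Table~\ref{tbl}. If $v=2k$, then some element of the socle of $G$ interchanges
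$\ga$ and $\ov\ga$. Conversely, each code in the table is strongly
incidence-transitive and has the stated minimum distance.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main}]
If a code is strongly incidence-transitive for $G$, then so is its $s$-fold
blow-up for $S_s\wr G$. This gives the `if' part, and it gives the last assertion
once the `only if' part is known.

Let $\Ga$ be neighbour-transitive with $\delta(\Ga)\ge3$. Put $A=\Aut(\Ga)$ and
let $X$ be its projection to $\Sym(\V)$. Each neighbour is adjacent to just one
codeword, so $A_\ga$ is transitive on the vertices adjacent to $\ga\in\Ga$.
These are the symmetric differences of $\ga$ with the mixed pairs. Hence $X$
permutes the partitions $\{\ga,\ov\ga\}$, $\ga\in\Ga$, transitively, and the
stabiliser of one is transitive on its mixed pairs.

Call two points equivalent if no codeword separates them. If there are only two
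classes, then $\Ga=\{\ga,\ov\ga\}$ is a blow-up of Line~1 with $v=2$. Otherwise
the group $G$ induced by $X$ on the classes is transitive on unordered pairs,
and so is transitive. The classes therefore have equal size, and $\Ga$ is a
blow-up of a code $\Ga_0$ on the set of classes.

Suppose that $v\ne2k$. Then $\Ga_0$ is strongly incidence-transitive for $G$.
Distinct classes $u,w$ lie in equally many codewords, so some codeword contains
$u$ but not $w$. Thus $G$ is $2$-transitive and Proposition~\ref{prop} applies.

Suppose that $v=2k$. The number of classes is even, so $G$ contains an
involution and is again $2$-transitive. The image of $A\cap\Sym(\V)$ has index
at most $2$ in $G$, so it contains the socle, and it preserves $\Ga_0$. By
Proposition~\ref{prop}, $\Ga_0$ is closed under complementation. It is therefore
a $G$-orbit, and lies in the table.
\end{proof}

\subsection{An approach through differences}

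In both the symplectic and the affine actions, two points differ by a vector,
and the differences of mixed pairs form a single orbit. Every other nonzero
vector yields a symmetry of the codeword: a transvection in the first case and a
translation in the second. This brings in McLaughlin's theorem on groups
generated by transvections and Kantor's theorem on symmetric designs. As a
result, the symplectic case needs no information on maximal subgroups.

Theorem~\ref{main} depends on the classification of the finite simple groups,
through the list of $2$-transitive groups. For the sporadic groups we quote the
partly computational result of~\cite{NP}. We use no new machine computation.

\subsection{Summary of earlier work}

Numbered references to \cite{LP} and \cite{BDIP} follow the arXiv versions.
Blow-ups, the codes of all subspaces of a given dimension, Baer sublines and
unitals appear in~\cite{LP}. The method of studying mixed lines is also taken
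from there. Further affine examples over $\F_4$ and $\F_{16}$ are due to
Durante~\cite{Dur}, whose geometric theorem we use in Subsection~\ref{linear}.

Lines 3 and 4 are \cite[Constructions 1.2 and 1.4]{BDIP}. That paper finds the
minimum distance for Line~4, and the value for Line~3 is
\cite[Conjecture 1.3]{BDIP}. To our knowledge Line~5 is due to
Ioppolo~\cite{Iop}, who also studied almost simple codeword stabilisers and
binary affine examples built from quadratic forms; see the survey~\cite{Pr}.
The designs in Lines 8, 13 and 15 are classical. Our main contribution is the
proof that the list is complete.

Outside the symplectic case, a complete list of codewords for the infinite
families was announced in \cite[Theorems 1.3, 1.4 and Remark 1.5]{LP}. As stated
there, it omits the quadrics of Lines 7--10 whose polar form has rank greater
than $4$ over $\F_2$, the hyperovals of Line~13, and the sublines of Line~15.
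We therefore give proofs for all the infinite families.

\section{Proof of Proposition~\ref{prop}}\label{proof}

We go through the $2$-transitive groups, as listed in
\cite[Sections 7.3 and 7.4]{Cam}, and verify the examples as they arise.

\medskip\noindent\emph{Notation:}\quad
Let $T$ be the socle of $G$ and $H$ the stabiliser of $\{\ga,\ov\ga\}$. Put
$\Ga=\ga^G$ and $\bar k=v-k$. We always write $q=p^f$ with $p$ prime. If $k=1$
or $T=A_v$ the assertions are clear, so we assume that $2\le k\le\bar k$ and
$T\ne A_v$. Note that $k\bar k$ divides $|H|$. If $k<\bar k$, then $H=G_\ga$, and
$H_u$ is transitive on $\ov\ga$ for $u\in\ga$. Any proper nonempty $H$-invariant
subset of $\V$ is $\ga$ or $\ov\ga$.

\begin{lemma}\label{half}
If $G$ is almost simple and is a linear, unitary, Suzuki or Ree group in its
natural action, then $k<\bar k$.
\end{lemma}

\begin{proof}
Suppose that $v=2k$. Then $q$ is odd, which excludes the Suzuki groups. Put
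$e=a$ for $\PSL(a,q)$, and $e=6$ otherwise. A primitive prime divisor of
$p^{ef}-1$ is odd, divides $v$ and does not divide $|G_u|$. This is incompatible
with $k^2$ dividing $|G|$. By Zsigmondy's theorem, $T=\PSL(2,p)$ with $p+1$ a
power of $2$. Then $k^2$ divides $2(p+1)$, so $p=7$, and a Sylow subgroup
$D_{16}$ of $\PGL(2,7)$ is transitive on the $16$ mixed pairs. But $D_{16}$ acts
on $\V$ as on the vertices of an octagon, and its orbits on pairs have length at
most $8$.
\end{proof}

\subsection{$G=\Sp(2n,2)$ with $v=2^{n-1}(2^n+\ep)$ and $n\ge3$}\label{symp}

The space $V$ acts regularly on $\Q$ by $\ph+c:=\ph+B(\cdot,c)$, and $\ph+c$ has
the same type as $\ph$ exactly when $\ph(c)=0$. For $c\ne0$, the transvection
$t_c:x\mapsto x+B(x,c)c$ satisfies
\[\ph(xt_c)=\ph(x)+(1+\ph(c))B(x,c).\]
So the $2$-cycles of $t_c$ on $\V$ are precisely the pairs of points with
difference $c$. Let $C$ be the set of $c\ne0$ such that $t_c$ fixes $\ga$, and
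let $D$ be the set of all other nonzero vectors. Then $D$ is the set of
differences of mixed pairs, and hence
\begin{equation}\label{D}
\text{$D$ is a single $H$-orbit.}
\end{equation}
The group $N=\langle t_c:c\in C\rangle$ fixes $\ga$ and is normal in $H$. If
$c,c'\in C$ and $B(c,c')=1$, then $c+c'=ct_{c'}$ lies in $C$, and $t_{c+c'}$
interchanges $c$ and $c'$.

We claim that \emph{a proper $H$-invariant subspace $U$ is disjoint from $D$}.
If not, then $D\subseteq U$ by \eqref{D}. Take $c\in D$. The vectors $x$ with
$B(x,c)=1$ span $V$, so one of them lies outside $U$. Then $x$ and $x+c$ lie in
$C$, and so does their sum $c$. This contradiction proves the claim.

\medskip\noindent\emph{The reducible case.}
Suppose that $U\ne V$ is a minimal nonzero $H$-invariant subspace. It is
nondegenerate or totally isotropic. If it is nondegenerate, the claim gives
$N\ge\Sp(U)\times\Sp(U^\perp)$. This group has two orbits on $\V$, distinguished
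by the type of $\ph|_U$, so we have Line~3.

Let $U$ be totally isotropic. By the claim, $U^\perp\setminus\{0\}\subseteq C$.
Conversely, $t_c$ preserves $U$ only if $c\in U^\perp$. So
$D=V\setminus U^\perp$, and $H$ is transitive on the nonzero vectors of
$V/U^\perp\cong U^*$. Consider the restriction map $\V\to U^*$. Two points in
one fibre differ by a vector of $U^\perp$, so $N$ is transitive on each fibre.
Hence $H$ is transitive on the complement of the fibre over $0$. If that fibre
is nonempty, we have Line~4. If it is empty, then $H$ is transitive on $\V$ and
$k=\bar k$. This is impossible, since $\ga$ is a union of fibres and $\V$
consists of an odd number of fibres of equal size.

\medskip\noindent\emph{The irreducible case.}
Suppose first that $C$ is empty, so that $H$ is transitive on $V\setminus\{0\}$.
Then $4^n-1$ divides $k\bar k$. As $2^n-\ep$ is coprime to $v$, we have
$k<\bar k$. So $H$ fixes $\ga$, and on choosing an origin in $\Q$ we see that
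$\ga$ is a difference set in $V$. By a theorem of Mann~\cite{Mann}, a difference
set in $V$ with $2\le k\le|V|/2$ has $k=2^{2n-1}-2^{n-1}$. This exceeds $v/2$, a
contradiction.

Thus $C$ is nonempty and spans $V$. Join $c,c'\in C$ when $B(c,c')=1$, and let
$V_1,\dots,V_r$ be the spans of the connected components. They are mutually
orthogonal and span $V$, so $V=V_1\perp\dots\perp V_r$, and $H$ permutes the
summands. Every vector with two or more nonzero components lies in $D$. If
$r\ge2$, then \eqref{D} forces $r=2$ and $C=(V_1\cup V_2)\setminus\{0\}$. So
$N=\Sp(V_1)\times\Sp(V_2)$, and we have Line~3 again.

Let $r=1$. Then $N$ is transitive on $C$. An $N$-invariant subspace $U$ satisfies
$C\subseteq U\cup U^\perp$, so $C$ lies in $U$ or in $U^\perp$. Hence $N$ is
irreducible. By McLaughlin~\cite{McL}, an irreducible subgroup of $\Sp(2n,2)$
generated by transvections is $\Sp(2n,2)$, the orthogonal group of some
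$\ph\in\Q$, or $S_m$ with $m\in\{2n+1,2n+2\}$. In the last case $V$ is the space
of even subsets of $\{1,\dots,m\}$, taken modulo complementation when $m$ is
even.

The first group is transitive on $\V$. The orbits of the second on $\Q$ are
$\{\ph\}$, the other forms of the same type, and the forms of the opposite type.
So neither can fix $\ga$, and $N=S_m$. All automorphisms of $N$ are inner, and an
element centralising $N$ fixes $C$ pointwise. Hence $H=N$, and $S_m$ has exactly
two orbits, $C$ and $D$, on nonzero vectors. The number of these orbits is $n$
for odd $m$, and $\lfloor(n+1)/2\rfloor$ for even $m$. So $m$ is $8$ or $10$.
Since $S_8=\mathrm O^+(6,2)$ has been excluded, $m=10$ and $n=4$.

\medskip\noindent\emph{The code in Line 5.}
For $m=10$ the members of $\Q$ are $\ph_Z(x)=|x|/2+|x\cap Z|\bmod 2$, where $Z$
is an odd subset taken modulo complementation. The $S_{10}$-orbits have lengths
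$10$, $120$, $126$, for $|Z|=1,3,5$. So $v=136$ and
$\ga=\{\ph_1,\dots,\ph_{10}\}$. As $S_9$ is transitive on the $126$ partitions
into two $5$-sets, the code is strongly incidence-transitive. The differences of
points of $\ga$ span $V$, so $G_\ga$ is faithful on $\ga$ and equals $S_{10}$.

If $|c|=4$, then $t_c$ fixes four points of $\ga$ and moves the others out of
$\ga$. So $\delta\le6$. Suppose that $|\ga\cap\ga^g|\ge5$. Multiplying $g$ on
both sides by elements of $S_{10}$, we may assume that it fixes
$\ph_1,\dots,\ph_5$. It then centralises the nondegenerate $4$-space $U$ spanned
by their differences, and preserves the elliptic form $\ph_1|_{U^\perp}$. So
$g\in\mathrm O^-(4,2)=\Sym\{6,\dots,10\}$, and $g$ fixes $\ga$. Hence $\delta=6$.

\medskip\noindent\emph{The codes in Lines 3 and 4.}
These are strongly incidence-transitive by~\cite{BDIP}. The formulae for $k$
show that $v=2k$ only in Line~3 with $\ep=-1$ and $n=2d$. There an isometry
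interchanging $U$ and $U^\perp$ interchanges $\ga$ and $\ov\ga$.

To prove \eqref{deltas}, put $\sigma_U(\ph)=\sum_{x\in U}(-1)^{\ph(x)}$ for a
subspace $U$. If $U$ is nondegenerate, then $|U|^{-1/2}\sigma_U(\ph)$ is the type
of $\ph|_U$. In particular, $(1+\ep2^{-n}\sigma_V)/2$ is the indicator function
of $\V$ in $\Q$. The sum $\sum_{\ph\in\Q}(-1)^{\ph(x)+\ph(y)}$ is $4^n$ if $x=y$,
and $0$ otherwise. Using $\ph(x)+\ph(y)=\ph(x+y)+B(x,y)$, we deduce that
$\sum_{\ph\in\Q}\sigma_V(\ph)(-1)^{\ph(x)+\ph(y)}=4^n(-1)^{B(x,y)}$. Summing over
$x\in U$ and $y\in U'$ gives
\begin{equation}\label{sum}
\sum_{\ph\in\V}\sigma_U(\ph)\sigma_{U'}(\ph)
=2^{2n-1}|U\cap U'|+\ep2^{n-1}|U|\,|U^\perp\cap U'|.
\end{equation}
Let distinct subspaces $U,U'$ define codewords. Put
$i=\dim U-\dim(U\cap U')\ge1$ and $j=\dim(U^\perp\cap U')$.

In Line~3 we have $j\le i\le2d\le n$. The distance between the codewords is
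$\frac14\sum_{\ph\in\V}(1-4^{-d}\sigma_U(\ph)\sigma_{U'}(\ph))$. By \eqref{sum}
this equals
\[2^{2n-4}+2^{n-3}h,\qquad\text{where } h=2^{n-1}-2^{n-i}-\ep(2^j-1).\]
If $j=i$, then $U'=(U\cap U')\perp(U^\perp\cap U')$, so $i$ is even. Thus $i=1$
gives $j=0$ and $h=0$, and this occurs whenever $U'=Ut_c\ne U$. For $i\ge2$ we
have $h\ge0$, unless $\ep=1$ and $i=j\in\{n-1,n\}$. Let $\ep=1$. If $i=j=n$, then
$U'=U^\perp$ defines the same codeword as $U$. The case $i=j=n-1$ occurs exactly
when $n=2d+1$ and $U'\le U^\perp$, and then $h=-1$.

In Line~4 we have $d-i\le j\le d$, and $2^{-d}\sigma_U$ is the indicator function
of the codeword. By \eqref{sum}, the two codewords share
$2^{n-d-1}(2^{n-i}+\ep2^j)$ points. If $\ep=1$ and $d<n$, the maximum is attained
at $(i,j)=(1,d)$. Otherwise either $\ep=-1$, or $d=n$ and $j=d-i$. The number is
then at most $2^{-i}k$, and it equals $k/2$ at $(i,j)=(1,d-1)$. This proves
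\eqref{deltas}.

\subsection{$G$ affine with $v$ a power of $p$}\label{affine}

Here $\V=V$ is a vector space over $\F_p$, and $G=V\rtimes G_0$ with $G_0$
transitive on nonzero vectors. Let $L\le G_0$ be the group of linear parts of
elements of $H$, and let $W=\{x\in V:\ga+x=\ga\}$. The vectors outside $W$ are
exactly the differences $w-u$ with $u\in\ga$ and $w\in\ov\ga$. Noting that $p=2$
when $k=\bar k$, we obtain
\begin{equation}\label{L}
\text{$L$ is transitive on $V\setminus W$.}
\end{equation}
Since $V\setminus W$ spans $V$, every proper $L$-invariant subspace lies in $W$.

Suppose that $k=\bar k$, and let $|V/W|=2^e$. The $2^{2e-2}$ mixed pairs in $V/W$
are shared equally among $2^e-1$ differences, so $e=1$. Thus $\ga$ is an affine
hyperplane, and a translation maps it to $\ov\ga$. A group transitive on the
points of a projective space is transitive on its hyperplanes, so we have
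Line~6. From now on let $k<\bar k$.

\begin{lemma}\label{shape}
Either $\ga$ is a coset of $W$, or $\ga\in S(\beta)$ for an alternating
$\F_2$-bilinear form $\beta$ with radical $W$, where $|V/W|=4^m\ge16$.
\end{lemma}

\begin{proof}
By \eqref{L}, the image of $\ga$ in $V/W$ is a difference set. If it has more
than one element, its translates form a nontrivial symmetric design. The
translations and $L$ induce a $2$-transitive affine group on this design.
Kantor~\cite{Kan} classified the $2$-transitive symmetric designs, and their
$2$-transitive groups are listed in \cite[Table 1]{DP}. Up to complementation,
the only such designs with an affine group are those of Line~8, and the socle is
then the natural translation group.
\end{proof}

In the second case we call $\ga$ a \emph{quadric}. Then $L$ preserves $\beta$.

\begin{lemma}\label{field}
Suppose that $V$ is a vector space over a field $K$ of order $q=p^f$, and that
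$L$ is $K$-semilinear.
\begin{enumerate}
\item[(a)] Either $W$ is a $K$-subspace, or $q\in\{4,16\}$ and $W$ is a
hyperplane over $\F_{\sqrt q}$.
\item[(b)] If $\ga$ is a quadric, then $q\in\{2,4\}$ and $\beta=\Tr b$ for an
alternating $K$-bilinear form $b$. If moreover $q=4$, then $L$ is not $K$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{L}, $s=|Kx\cap W|$ is the same for all $x\notin W$. Suppose that
$W$ is not a $K$-subspace, so that $s>1$. The stabiliser of $Kx$ induces a group
$M\le\GaL(1,q)$ that is transitive on $Kx\setminus W$. Its scalar subgroup is
semiregular on the nonzero vectors of $Kx\cap W$. So $q-s$ divides $(s-1)f$.
Hence $s$ divides $f$ and $q\le f^2$, which leaves $(q,s)=(4,2)$ or $(16,4)$. In
the latter case $12$ divides $|M|$, so $M$ contains $\F_4^\times$. In both cases
$W$ is therefore an $\F_s$-subspace. Its $s+1$ multiples by elements of
$K^\times$ cover $V$, so its index is $s$.

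(b) By (a), $W$ is a $K$-subspace, so we may pass to $V/W$ and assume that $W=0$.
Then $H$ contains no nontrivial translation. Suppose that $\dim_KV=1$. As
$|H|\ge q-1>f$, the group $H\cap\AGL(1,q)$ is nontrivial and cyclic. Its unique
fixed point is fixed by $H$, which is impossible. Hence $q\le2^m$.

Let $\ph$ be the indicator function of $\ga$. The mixed affine $K$-lines form one
$H$-orbit, so they all contain the same number of points of $\ga$. The density
$(2^m-1)/2^{m+1}$ of $\ga$ is not an integer multiple of $1/q$. So every parallel
class contains a line on which $\ph$ is constant. It follows that
$\beta(x,\lambda x)=0$ for all $x\in V$ and $\lambda\in K$. Polarising gives
$\beta(\lambda x,y)=\beta(x,\lambda y)$. Thus the equation
$\Tr(\lambda b(x,y))=\beta(\lambda x,y)$ defines an alternating $K$-bilinear
form $b$.

For $u\in V$ and $x\ne0$, the function
$g_{u,x}(\lambda)=\ph(u+\lambda x)+\ph(u)$ is now additive, and
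$g_{u+x,x}=g_{u,x}$. We have $g_{u,x}(\lambda)=g_{0,x}(\lambda)+\beta(u,\lambda x)$
with $\beta$ nondegenerate, so every additive function $K\to\F_2$ occurs as $u$
varies. Hence the pairs $(u,u+x)\in\ga\times\ov\ga$ yield all $q/2$ additive
functions $g$ with $g(1)=1$. As $H$ is transitive on these pairs, the field
automorphisms induced by $L$ permute these functions transitively. So $q/2\le f$,
and for $q=4$ a nontrivial automorphism is induced.
\end{proof}

By Hering's theorem (see \cite[Appendix 1]{Lie}), either $G_0\le\GaL(a,q)$ with
$V=\F_q^a$ and one of the following holds, or $G_0$ is exceptional:
\begin{enumerate}
\item[(i)] $a=1$, or $\SL(a,q)\trianglelefteq G_0$, or $G_0=A_7$ with $(a,q)=(4,2)$;
\item[(ii)] $\Sp(a,q)'\trianglelefteq G_0$ with $a\ge4$;
\item[(iii)] $G_2(q)'\trianglelefteq G_0$ with $a=6$ and $q$ even.
\end{enumerate}
In the exceptional cases $p$ is odd, and either $v=p^2$ with $p\nmid|G_0|$, or
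$v=3^4$ with $|G_0|$ dividing $3840$, or $v=3^6$ with $|G_0|=2184$. Here $W\ne0$
by Lemma~\ref{shape}, and $v-|W|$ divides $|G_0|$ by \eqref{L}. Comparing
$p$-parts leaves only $|W|=3$ with $v=3^4$ or $3^6$. As $78\nmid3840$ and
$726\nmid2184$, these cases do not arise.

If $W$ is not an $\F_q$-subspace, then Lemma~\ref{field} shows that $\Ga$
consists of all affine hyperplanes over $\F_{\sqrt q}$, as in Line~6. So let $W$
be an $\F_q$-subspace, of codimension $d$. In (ii) and (iii), $G_0$ preserves a
symplectic form $B$ up to scalars and field automorphisms.

\medskip\noindent\emph{The case $W\ne0$.}
We show that $W^{G_0}$ is one of the families $\W$. In (i) it is (W1), and the
same holds whenever $d=1$. In (ii) and (iii), $U=W^\perp$ is a proper
$L$-invariant subspace. So $U\le W$, that is, $U$ is totally isotropic. In (ii)
this gives (W2).

Consider (iii), with $d\in\{2,3\}$. We use standard properties of the hexagon
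\cite[Section 2.4]{VM}. The hexagon lines through a point $P$ fill a totally
isotropic plane $\pi_P$, which determines $P$. Any other totally isotropic line
$\ell$ lies in $\pi_P$ for a unique point $P=P(\ell)$, and $P\notin\ell$. Now $L$
fixes no point $P$, since $P^\perp\not\le W$. So if $d=2$, then $U$ is a hexagon
line, and we have (W3).

If $d=3$, then $U=W$ contains a line $\ell$ that is not a hexagon line. We have
$P(\ell)\notin W$, since otherwise $W=\pi_{P(\ell)}$ and $L$ fixes $P(\ell)$. The
$L$-orbit of $P(\ell)$ has length at most $q^2+q+1$, the number of lines of $W$.
By \eqref{L} it has length $q^3(q^2+q+1)$, a contradiction.

If $\ga$ is a coset, we now have Line~6. If it is a quadric, then $q^d\ge16$,
which excludes $(a,q)=(4,2)$ and excludes $q=2$ in (iii). The stabiliser of $W$
in $\SL(a,q)$, $\Sp(a,q)$ or $G_2(q)$ induces $\GL(V/W)$. It is thus transitive
on the alternating forms with radical $W$, and we have Line~7.

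\medskip\noindent\emph{The case $W=0$.}
Now $\ga\in S(b)$ with $b$ nondegenerate and $q\in\{2,4\}$, and we must find
$\B=b^{G_0}$. For $\SL(a,2)$ we obtain Line~7 with $d=a$, and for $A_7$ we obtain
Line~11.

The group $\SL(a,4)$ has three orbits on nondegenerate forms, distinguished by
the Pfaffian. A semilinear map that is not linear acts on the Pfaffians as
$z\mapsto\mu z^2$, which is a transposition. By Lemma~\ref{field}(b), such a map
in $G_0$ fixes $b$. So if $\SL(a,4)\le G_0$, then $\B$ is one of these orbits or
the union of all three. After a change of basis we have Line~10 (Line~8 if
$a=2$) or Line~7.

In (ii) and (iii), write $b(x,y)=B(xJ,y)$ with $J$ linear. Since $L$ preserves
both forms up to scalars and field automorphisms, it conjugates $J$ to scalar
multiples of $J$. So $L$ normalises the commutative algebra $K=\F_q[J]$. By
\eqref{L}, $L$ is transitive on nonzero vectors. If $R$ is the radical of $K$,
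then $VR$ is a proper invariant subspace, so $R=0$. Thus $K$ is a product of
fields. As $L$ permutes the corresponding summands of $V$, there is only one, and
$K$ is a field.

Lemma~\ref{field}(b) now gives $|K|\le4$. If $q=2$, then $L$ centralises $J$, so
the same lemma gives $|K|=2$. Hence $K=\F_q$ and $b$ is a multiple of $B$. For
$q=4$, the transposition argument shows that $\B$ contains one or all three of
the nonzero multiples. So we have Line~8 or Line~9.

\medskip\noindent\emph{The examples.}
Let $q\in\{2,4\}$, and let $\Phi=x_1x_2+\dots+x_{d-1}x_d$ on $\F_q^d$ have polar
form $b$. Let $\ga\in S(b)$ be the support of $\ph=\Tr\Phi$. Let $\Sigma$ be
$\Sp(b)$ extended by the coordinatewise field automorphisms. We check that the
affine maps preserving $\ph$ with linear part in $\Sigma$ are transitive on
$\ga\times\ov\ga$.

By Witt's theorem, and the field automorphism when $q=4$, those fixing
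$0\in\ov\ga$ are transitive on $\ga$. If $\ph(y)=0$, the equation
$\Phi(y)\lambda^2+\lambda=1$ has a root in $\F_q$. The map
$t:x\mapsto x+\lambda b(x,y)y$ then satisfies $t^2=1$ and $\ph(xt)=\ph(x+y)$. So
$x\mapsto xt+y$ preserves $\ph$ and sends $0$ to $y$, as required.

This proves strong incidence transitivity for Line~7 with $d=a$ and for Lines
8--10: take for $G_0$ the stabiliser of $\B$ in $\GaL(a,q)$. In Line~11, the
stabiliser in $A_7$ of $\{7,8\}$ is $A_6=\Sp(4,2)'$. The corresponding codeword
stabiliser acts on $\ga$ and $\ov\ga$ as on six letters and their ten bisections,
so it is transitive on $\ga\times\ov\ga$. The stabiliser of $\{6,7,8\}$ in $A_8$
is $\GaL(2,4)$, and the pairs in this triple are the three forms
$\Tr(\lambda b)$. So the stabiliser in $A_7$ of $\{6,7\}$ is the group $\Sigma$
with $(q,d)=(4,2)$.

For Lines 6 and 7 with $d<a$, let $G_0$ be the stabiliser of $\W$ in $\GaL(a,q)$.
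The stabiliser of $W\in\W$ induces $\GaL(V/W)$, and the kernel of this action is
transitive on each coset $x+W\ne W$. For (W1) this is clear, and for (W2) it is
Witt's theorem. For (W3), the vectors of $x+W$ represent the $q^4$ points of
$P^\perp\setminus W$ for a point $P$ of $U=W^\perp$. By the Bruhat decomposition
these form one orbit of the unipotent radical of the stabiliser of $U$.
Combining this kernel with translations, we see that the subgroup of $G$ fixing
every coset of $W$ is transitive on the product of any two distinct cosets. It
therefore suffices to work in $V/W$, where the codeword is a single point or the
quadric just treated.

In Line~6, distinct codewords share at most $k/q$ points, and this is attained.
For quadrics, the distance is half the weight of the sum of the two indicator
functions. A nonzero function with polar form of rank $2r$ has weight at least
$v/2$ if $r=0$, and at least $v(1-2^{-r})/2$ otherwise. For $q=4$ the number $r$
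is even, and in Line~9 it is $0$ or $a$. This gives the stated values in Lines
7--10 as lower bounds. They are attained by comparing $\ph$ with the following,
where $\omega$ generates $\F_4^\times$:
\begin{itemize}
\item $\Tr(\Phi+x_1x_3)$ in Line~10, and in Line~7 with $q=2$;
\item $\Tr(\Phi+\omega x_1x_2)$ in Line~7 with $q=4$;
\item a translate of $\ph$ in Line~8, and $\Tr(\omega\Phi)$ in Line~9.
\end{itemize}
In Line~11, any two of the $7$ pairs lie in a common triple, so $\delta=3$ by the
case $(q,d)=(4,2)$. Among the $21$ pairs are two disjoint ones, $b$ and $b'$, and
$b+b'$ has rank $2$. Choose a coset of its radical that meets $\ga\in S(b)$. The
symmetric difference of this coset and $\ga$ has polar form $b'$, so its size is
$6$ or $10$. The size is at most $8$, so this set lies in $S(b')$, and $\delta=2$.

\subsection{$T=\PSL(a,q)$ with $v=(q^a-1)/(q-1)$ and $a\ge3$}\label{linear}

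By Lemma~\ref{half}, $H$ fixes $\ga$. It is transitive on mixed lines, so they
all meet $\ga$ in the same number $x$ of points. Durante~\cite{Dur} proved that,
up to complementation, such a set is a subspace, or else $a=3$, $q$ is even and
the set is a maximal arc. Subspaces give Line~12, whose properties are in
\cite{LP}. So, dropping the convention $k\le\bar k$, let $\ga$ be a maximal arc
of degree $x=2^e$, where $1\le e<f$.

The stabiliser in $H$ of a point $u\in\ga$ and a line through $u$ induces on that
line a subgroup of $\mathrm{A\Gamma L}(1,q)$. It has an orbit of odd length
$q+1-x$, so this number divides $f(q-1)$. Also $\gcd(q+1-x,q-1)=2^g-1$, where
$g=\gcd(e-1,f)$. If $e>1$, then $g$ is a proper divisor of $f$, and $f(2^g-1)$
has an odd divisor greater than $2^{f-1}$. This is impossible, by size for
$f\ge8$ and by inspection for $3\le f\le7$.

So $\ga$ is a hyperoval, and $k\bar k=(q+2)(q^2-1)$ divides $|\PGaL(3,q)|$. Hence
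$q/2+1$ divides $f(q^3-1)$, and so divides $9f$. This leaves $q=4$ or $16$. If
$q=16$, then $H$ has an element of order $17$, whose orbits are a point, a line
and conics. So $\ga$ is a conic together with one further point. As distinct
conics share at most four points, $H$ fixes that point, a contradiction.

The plane $\PG(2,4)$ has $168$ hyperovals. They form three $T$-orbits, on which
$\PGaL(3,4)$ induces $S_3$. Thus $\Ga$ is a union of one, two or three of these
orbits, and each possibility occurs. The group $T_\ga=A_6$ acts on $\ov\ga$ as on
the $15$ partitions of $\ga$ into pairs, and $A_5$ is transitive on these. Two
hyperovals in one orbit share $0$ or $2$ points. Hyperovals in two given
different orbits share $1$ or $3$ points. All these values occur, so we have
Line~13.

\subsection{$T=\PSL(2,q)$ with $v=q+1$}

If $k=2$ the code is complete, so by Lemma~\ref{half} we may assume that
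$3\le k<\bar k$. Put $Y=H\cap\PGL(2,q)$ and take $u\in\ga$. Then $\bar k$ divides
$f|Y_u|$, so
\begin{equation}\label{small}
q+1<2f|Y_u|.
\end{equation}
A nontrivial subgroup of $Y$ that is normal in $H$ fixes at most two points, and
hence fixes none. In particular $O_p(Y)=1$. We go through the remaining groups on
Dickson's list \cite[II.8.27]{Hup}, applied to $Y\le\PSL(2,q^2)$.

If $Y$ is cyclic or dihedral, the preceding remark gives $|Y_u|\le2$. By
\eqref{small}, $q=8$. Then $\bar k=6$ and $k=3$, and the code is complete.

Suppose that $Y$ is $A_4$, $S_4$ or $A_5$ and is not a subfield group. Then
either $p\ge5$ and $Y_u$ is cyclic, or $p=3$, $f$ is even, $Y=A_5$ and
$|Y_u|\le6$. In each case $|Y_u|<|Y:Y_u|\le k<\bar k$, so $f\ge2$. Now
\eqref{small} forces $q=9$ and $Y=A_5$. But then $k\ge10$, which is absurd.

So $Y$ is conjugate to $\PSL(2,q_0)$ or $\PGL(2,q_0)$, where $q=q_0^r$ with
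$r\ge2$ and $q_0=p^{f_0}\ge3$. The fixed points of its nontrivial $p$-elements
form an $H$-invariant subline. We may thus take $\ga=\F_{q_0}\cup\{\infty\}$ and
$u=\infty$. Then $H_u$ lies in
\[M=\{z\mapsto\lambda z^\theta+\mu:\ \lambda\in\F_{q_0}^\times,\ \mu\in\F_{q_0},\ \theta\in\Aut(\F_q)\}.\]
So $q-q_0$ divides $q_0(q_0-1)f$, that is, $1+q_0+\dots+q_0^{r-2}$ divides
$rf_0$. Since $q_0\ge2f_0$, we get $r\le3$. If $r=3$, then $q_0+1$ divides
$3f_0$, so $q_0=8$.

If $r=2$, then $\AGL(1,q_0)$ lies in $T$ and is transitive on $\ov\ga$. There are
$\gcd(2,q-1)$ orbits of $T$ on Baer sublines, so we have Line~14.

If $(q_0,q)=(8,512)$, then $|M|=504=\bar k$, and we show that $M$ is regular on
$\ov\ga$. Its normal subgroup $\AGL(1,8)$ is semiregular there, with cyclic
quotient of order $9$. So a point $z\in\ov\ga$ with nontrivial stabiliser
satisfies $z^8=\lambda z+\mu$ for some $\lambda,\mu\in\F_8$. Iterating gives
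$z=z^{512}=\lambda^3z+(\lambda^2+\lambda+1)\mu$. As $z\notin\F_8$, we have
$\lambda^3=1$. So $\lambda=1$ and $\mu=0$, giving $z\in\F_8$, a contradiction.
Thus the code in Line~15 is strongly incidence-transitive for $\PGaL(2,512)$.

In Lines 14 and 15, three points lie in at most one codeword and two points lie
in more than one. So $\delta=k-2$.

\subsection{$T=\PSU(3,q)$ with $v=q^3+1$ and $q\ge3$}

Again we may assume that $3\le k<\bar k$. The lines of the unital form one
$T$-orbit and give Line~16; see \cite{LP}. Suppose that $\ga$ is not a line. We
first note that $k>q^2$. Indeed, if mixed lines meet $\ga$ in one point, then
$\ga$ contains the line through any two of its points, so $k\ge q^2+q+1$.
Otherwise each of the $q^2$ lines through $u\in\ga$ contains a second point
of $\ga$.

Choose a maximal subgroup $M$ of $HT$ containing $H$. It does not contain $T$ and
fixes no point of $\V$. It fixes no nonisotropic point either, since $\ga$ is not
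a line. By \cite[Tables 8.5 and 8.6]{BHR}, four possibilities remain.

\begin{enumerate}
\item[(a)] $M$ normalises a Singer torus. The torus is semiregular on $\V$, so
$|H_u|\le6f<\bar k$, a contradiction.
\item[(b)] $M\cap\PGU(3,q)$ lies in a subfield group $\PGL(2,q)$ or
$\PGU(3,q_0)$, where $q\ge q_0^3$. Then $\ga$ is the invariant conic or
subunital, of size $q+1$ or $q_0^3+1$. So $|H_u|$ is at most $2fq(q-1)$ or
$2fq_0^3(q_0^2-1)$ respectively. Both bounds are less than $\bar k$.
\item[(c)] $q$ is prime, and either $q=3$ and $|M|$ divides $336$, or $q=5$ and
$|M|$ divides $5040$, or $q\ge5$ and $|M|\le1440$. But $k\bar k$ divides $|M|$,
and $(q^2+1)(q^3-q^2)\le k\bar k<v^2/4$. There is no such divisor.
\item[(d)] $M$ stabilises a self-polar triangle, and $|M|$ divides $12f(q+1)^2$.
The sides carry $3(q+1)$ points of $\V$, so $k\bar k=3(q+1)^3(q-2)$. Hence
$(q+1)(q-2)$ divides $4f$, which gives $q=3$, $k=12$ and $|\Ga|=63$.
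\end{enumerate}

In case (d) we have $G\le G_2(2)\le\Sp(6,2)$, acting on the $28$ elliptic forms.
By Subsection~\ref{symp}, the $\Sp(6,2)$-orbit of $\ga$ is Line~4 with
$(n,d,\ep)=(3,1,-1)$. That code has $63$ words, so it equals $\Ga$.

\subsection{$G$ a Suzuki or Ree group with $v=q^2+1$ or $q^3+1$}

We show that $3\le k<\bar k$ is impossible. For $\Ree(3)$, no number $k(28-k)$
with $3\le k\le13$ divides $|G|=1512$. Otherwise take $M$ as in the previous
subsection. It fixes no point, and $|M|\ge k\bar k\ge3(v-3)$. By
\cite[Tables 8.16 and 8.43]{BHR}, $M\cap T$ is then $\Sz(q_0)$ or $\Ree(q_0)$
with $q\ge q_0^3$, or $2\times\PSL(2,q)$ in a Ree group. So $M$ has an orbit of
length $q_0^2+1$, $q_0^3+1$ or $q+1$, and this must be $\ga$. Then $|H_u|$ is at
most $fq_0^2(q_0-1)$, $fq_0^3(q_0-1)$ or $fq(q-1)$ respectively. Each bound is
less than $v/2$, a contradiction.

\subsection{$G$ sporadic}

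The remaining groups are the sporadic $2$-transitive groups of~\cite{NP}. For
these, \cite[Section 1.2]{NP} shows that the $G$-strongly incidence-transitive
codes with $\delta\ge2$ and $k\le v/2$ are those of \cite[Table 1]{NP}.

Suppose that $k<\bar k$. If two codewords are adjacent, then every vertex
adjacent to a codeword is a codeword, and $\Ga$ is complete. Otherwise
$\delta\ge2$, and we have Line~2.

Finally let $k=\bar k$. Since $k^2$ divides $|G|$, the prime $11$ excludes $v=22$
and $v=176$, and the prime $23$ excludes $v=276$. So $G$ is $\mathrm M_{11}$ or
$\mathrm M_{12}$ with $v=12$, or $\mathrm M_{24}$ with $v=24$. In each case $9$
divides $|G_\ga|$. The stabilisers for the two $\mathrm M_{12}$-orbits on
$6$-sets have orders $720$ and $120$. Those for the five $\mathrm M_{24}$-orbits
on $12$-sets have orders $95040$, $6912$, $660$, $240$ and $192$; see
\cite[Chapter 10]{CS}.

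So for $v=12$ the set $\ga$ is a hexad, and $\Ga$ is the set of all $132$ hexads
or an $\mathrm M_{11}$-orbit of $22$ or $110$ hexads. For $v=24$, $\Ga$ is the
orbit of length $2576$ or $35420$. These five codes appear in
\cite[Table 1]{NP} and are shown in that paper to be self-complementary. As
$G=T$, an element of $T$ interchanges $\ga$ and $\ov\ga$. This completes the
proof of Proposition~\ref{prop}, and with it that of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}\small

\bibitem{BDIP} J. Bamberg, A. Devillers, M. Ioppolo and C. E. Praeger, Codes and
designs in Johnson graphs from symplectic actions on quadratic forms,
arXiv:2202.06237.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal
Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University
Press, 2013.

\bibitem{Cam} P. J. Cameron, \emph{Permutation Groups}, Cambridge University
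Press, 1999.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices
and Groups}, 3rd ed., Springer, 1999.

\bibitem{DP} A. Devillers and C. E. Praeger, Pairwise transitive 2-designs,
arXiv:1405.3030.

\bibitem{Dur} N. Durante, On sets with few intersection numbers in finite
projective and affine spaces, \emph{Electron. J. Combin.} 21(4) (2014), P4.13.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Iop} M. Ioppolo, \emph{Codes in Johnson graphs associated with quadratic
forms over $\F_2$}, PhD thesis, University of Western Australia.

\bibitem{Kan} W. M. Kantor, Classification of 2-transitive symmetric designs,
\emph{Graphs Combin.} 1 (1985), 165--166.

\bibitem{Lie} M. W. Liebeck, The affine permutation groups of rank three,
\emph{Proc. London Math. Soc.} (3) 54 (1987), 477--516.

\bibitem{LP} R. A. Liebler and C. E. Praeger, Neighbour-transitive codes in
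Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25; arXiv:1311.0113.

\bibitem{Mann} H. B. Mann, Difference sets in elementary Abelian groups,
\emph{Illinois J. Math.} 9 (1965), 212--219.

\bibitem{McL} J. McLaughlin, Some subgroups of $\SL_n(\F_2)$,
\emph{Illinois J. Math.} 13 (1969), 108--115.

\bibitem{NP} M. Neunh\"offer and C. E. Praeger, Sporadic neighbour-transitive
codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 72 (2014), 141--152;
arXiv:1308.0398.

\bibitem{Pr} C. E. Praeger, Codes and designs in Johnson graphs with high
symmetry, in \emph{Surveys in Combinatorics 2021}, Cambridge University Press,
2021.

\bibitem{VM} H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}
\end{document}
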